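# Optimal single-deletion codes: length four over odd alphabets, and the second-order term for all larger lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(n,q)$ be the largest size of a $q$-ary single-deletion-correcting code of length $n$. Kim, Lee and Oh determined $N(4,q)$ for even $q$ and left the odd case open. We prove a new upper bound for every odd $q$ and show that it is attained for all sufficiently large odd $q$. Thus $N(4,q)$ is determined for all but finitely many $q$. For every fixed $n\ge5$ we also determine the second term of $N(n,q)$ as $q\to\infty$.

## 1. Introduction

Let $X$ be an alphabet of size $q$. The *ball* $D(x)$ of a word $x$ is the set of words obtained from $x$ by deleting one letter. A *code* is a subset of $X^n$ whose balls are pairwise disjoint. Its maximum size $N(n,q)$ is written $N(n,q,1)$ in [1].

### Previous results

Tenengolts [3] proved the lower bound, and Levenshtein [2] the upper bound, in
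$$\frac{q^{n-1}}n\le N(n,q)\le\frac{q^{n-1}+(n-2)q^{n-2}+q}{n}.$$
Levenshtein also determined $N(3,q)$. The main theorem of Kim, Lee and Oh [1] is that $N(4,q)=q^2(q+2)/4$ for even $q$. They remark that a sharp bound for odd $q$ "seems to be a very difficult problem".

For odd $q$, Levenshtein's bound reads $N(4,q)\le q(q+1)^2/4$. Discarding the codewords that contain a least frequent letter from the codes of [1] gives $N(4,q)\ge q^3/4+q^2/4-O(q)$. These bounds differ by about $q^2/4$. Perfect codes of length four were constructed in [6], and small cases have been studied by computer [5, 7].

For fixed $n\ge5$ and large $q$, the best upper bound we know of is due to Kong, Tamo and Wei [4]. For one deletion it gives
$$nN(n,q)\le q^{n-1}+\tfrac{n-1}{2}\,q^{n-2}+O(q^{n-3}).$$
These results place the coefficient of $q^{n-2}$ in $nN(n,q)$ between $0$ and $(n-1)/2$.

### New results

**Theorem 1.** For every odd $q$,
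$$N(4,q)\le \frac{q(q+1)^2}{4}-\left\lceil \frac q4\left\lceil\frac{q-1}{3}\right\rceil\right\rceil .$$
Equality holds for all sufficiently large odd $q$, and for $q=3,5$.

In particular, $N(4,q)=q^3/4+5q^2/12+O(q)$ for odd $q$.

A code is *perfect* if its balls cover $X^{n-1}$. Optimal perfect codes of length four exist for every even $q$ [1]. The odd case is different.

**Corollary 2.** For sufficiently large odd $q$, no code of length four and size $N(4,q)$ is perfect.

**Theorem 3.** Fix $n\ge5$, and put
$$M_n=\max_{j\text{ odd}}\binom{n-1}{j},\qquad c_n=\frac{n-1}{n}\Bigl(1+\frac1{M_n}\Bigr).$$
As $q\to\infty$ through all integers,
$$N(n,q)=\frac{q^{n-1}+(c_n+o(1))\,q^{n-2}}{n}.$$

For example, $c_5=1$, $c_6=11/12$ and $c_7=c_8=9/10$.

The upper bounds are elementary. The constructions use theorems of Keevash and Kahn, stated below. We do not compute the threshold in Theorem 1, and we do not settle equality for odd $q\ge7$ below that threshold.

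### Notation

A word is *injective* if its letters are distinct, and $I_k$ is the set of injective words of length $k$. A word is *proper* if no two adjacent letters are equal. The $n$ deletions of a proper word of length $n$ are distinct.

Let $[y:u]$ be the number of occurrences of $u$ as a subsequence of $y$. Extend this additively to sets and integer combinations of words $y$. For $u$ of length $n-2$,
$$[X^{n-1}:u]=(n-1)q,\qquad [D(x):u]=2[x:u]\quad\text{for proper }x\in X^n. \tag{1}$$
The second identity holds because each occurrence of $u$ in $x$ survives exactly two deletions. Implied constants depend only on $n$.

## 2. The upper bound in Theorem 1

Let $q$ be odd and let $C\subseteq X^4$ be a code. As in [1], replace any codeword containing a letter $a$ at least three times by $aaaa$. This only shrinks its ball, so we still have a code of the same size. Partition $X^3$ into *cells*: the balls of the codewords, and one singleton for each uncovered word.

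As in the Johnson bound, we count one letter at a time. Fix $v\in X$ and give weights to the words of $X^3$ as follows.

- The word $vvv$ has weight $12$.
- A word of the form $aab$ or $abb$, with $a\ne b$, has weight $3$ if it contains $v$.
- A proper word has weight equal to its number of occurrences of $v$.
- All other words have weight $0$.

The total weight is $12+12(q-1)+3(q-1)^2=3(q+1)^2$.

The *excess* of an uncovered singleton is its weight. The excess of $D(x)$ is its weight minus $3[x:v]$, which is $0$ if $v$ does not occur in $x$. The table lists all types of codeword up to reversal, with $a,b,c,d$ distinct.

| $x$ | $D(x)$ | excess for $v=a,b,\dots$ |
|---|---|---|
| $aaaa$ | $aaa$ | $0$ |
| $aabb$ | $aab,\ abb$ | $0,0$ |
| $abcd$ | $bcd,\ acd,\ abd,\ abc$ | $0,0,0,0$ |
| $abca$ | $bca,\ aca,\ aba,\ abc$ | $0,0,0$ |
| $abab$ | $bab,\ aab,\ abb,\ aba$ | $3,3$ |
| $abac$ | $bac,\ aac,\ abc,\ aba$ | $1,0,2$ |
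| $abba$ | $bba,\ aba,\ abb$ | $2,1$ |
| $aabc$ | $abc,\ aac,\ aab$ | $1,1,1$ |
| $abbc$ | $bbc,\ abc,\ abb$ | $1,1,1$ |

Every excess is nonnegative.

For $p\in I_2$, call a cell $Z$ *$p$-odd* if $[Z:p]$ is odd. Since $[X^3:p]=3q$ is odd, there is a $p$-odd cell for each of the $2(q-1)$ words $p\in I_2$ containing $v$.

If $y\in X^3$ is not proper, then $[y:p]$ is even for all $p\in I_2$. If $y$ is proper and contains $v$, then $[y:p]$ is odd for exactly two words $p\in I_2$ containing $v$. By (1), the ball of a proper codeword is never $p$-odd.

Hence a cell that is $p$-odd for some $p$ containing $v$ is either an uncovered proper word or a ball from the last three rows. Such a cell contains exactly one proper word, and that word contains $v$. The cell therefore has excess at least $1$, and it serves exactly two of the $2(q-1)$ words $p$.

The total excess is thus at least $q-1$, that is,
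$$3(q+1)^2-3[C:v]\ge q-1.$$
Since $[C:v]$ is an integer, $[C:v]\le(q+1)^2-\lceil(q-1)/3\rceil$. Summing over $v$ gives
$$4|C|\le q(q+1)^2-q\lceil (q-1)/3\rceil .$$
As $4$ divides $(q+1)^2$, the bound follows. ∎

## 3. Partitioning injective words into balls

Fix $n\ge3$ and put $r=n-1$. We identify subsets of $I_r$ with their indicator vectors in $\mathbb Z^{I_r}$.

Suppose $u\in I_i$ is a subsequence of an injective word $e$. Let $g_0,\dots,g_i$ be the numbers of letters of $e$ before, between and after the letters of $u$, and put $t^{e,u}=t_0^{g_0}\cdots t_i^{g_i}$. If $u$ is not a subsequence of $e$, put $t^{e,u}=0$. For $J\in\mathbb Z^{I_r}$ define
$$P_J(u)=\sum_{e\in I_r}J(e)\,t^{e,u}.$$

Let $\delta=\sum_j\partial/\partial t_j$. Let $\Lambda_i$ be the image under $\delta$ of the homogeneous integer polynomials of degree $n-i$ in $t_0,\dots,t_i$. Call $J$ *divisible* if $P_J(u)\in\Lambda_i$ for all $0\le i\le r$ and all $u\in I_i$.

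The divisible vectors form a group. It contains $D(x)$ for each $x\in I_n$, because $P_{D(x)}(u)=\delta\, t^{x,u}$. We need three further facts.

**(D1)** The condition for $i=r$ is vacuous. The condition for $i=0$ says that $n$ divides $\sum_eJ(e)$. The condition for $i=r-1$ says that $[J:u]$ is even, because $\Lambda_{r-1}$ is generated by the forms $2t_j$ and $t_j+t_k$. This describes divisibility completely when $n=3$.

**(D2)** When $n=4$, a set $G\subseteq I_3$ is divisible if
$$4\mid |G|,\qquad 3\mid[G:v]\ \ (v\in X),\qquad 2\mid[G:p]\ \ (p\in I_2).$$
Indeed, $\Lambda_1$ is generated by $3t_0^2$, $t_0^2+2t_0t_1$, $2t_0t_1+t_1^2$ and $3t_1^2$. So it consists of the forms $\alpha t_0^2+\beta t_0t_1+\gamma t_1^2$ with $3\mid\alpha+\beta+\gamma$ and $\beta$ even. For $P_G(v)$ we have $\alpha+\beta+\gamma=[G:v]$ and $\beta+2\gamma=\sum_{b\ne v}[G:vb]$.

**(D3)** Each $\Lambda_i$ has finite index in the integer forms of degree $r-i$, since the directional derivative $\delta$ is surjective over $\mathbb Q$. Hence there is a positive integer $K=K(n)$ such that $KJ$ is divisible for every $J$.

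**Theorem A (Keevash [8, Section 6]; see also [9]).** For each $n\ge3$ there are $h,q_0$ and $\xi>0$ such that the following holds for $q\ge q_0$. Let $G\subseteq I_r$ be divisible, and suppose that:

1. every word of $G$ lies in $(1\pm\xi)nq$ balls $D(x)\subseteq G$ with $x\in I_n$;
2. for every set $A$ of at most $h$ letters, there are at least $q/2$ letters $v\notin A$ such that $G$ contains every injective word formed from $v$ and $r-1$ letters of $A$.

Then $G$ is a disjoint union of balls $D(x)$ with $x\in I_n$.

This is a special case of Keevash's decomposition theorem for $r$-digraphs, applied to the simple $r$-digraph $H=D(12\cdots n)$ in the complete complex. His degree vector of an $i$-tuple lists the coefficients of $P_G(u)$ for all orderings $u$ of the tuple, so his $H$-divisibility is the notion above. Condition 1 gives his regularity hypothesis with constant weights $1/(nq)$. Condition 2 gives his extendability hypothesis, by embedding one vertex at a time.

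Call a multiset of words of $I_r$ *$\Delta$-bounded* if every set of $r-1$ letters occurs, in any order, in at most $\Delta$ of its members.

**Lemma 4.** For each $n\ge3$ there is $\varepsilon>0$ such that the following holds for large $q$. If $S\subseteq I_r$ is $\varepsilon q$-bounded and $I_r\setminus S$ is divisible, then $I_r\setminus S$ is a disjoint union of balls of injective words.

*Proof.* Given a set $A$ of letters, at most $2^{|A|}\varepsilon q$ letters $v\notin A$ form a word of $S$ together with $r-1$ letters of $A$. For small $\varepsilon$ this gives condition 2.

For condition 1, let $A$ be the set of letters of $e\in I_r\setminus S$. All but at most $r+2^r\varepsilon q$ letters can be inserted in any of the $n$ places of $e$ to give an injective word whose ball avoids $S$. There are at most $nq$ insertions in total. ∎

## 4. Attaining the bound in Theorem 1

Let $q$ be odd and large. Put $k=\lceil(q-1)/3\rceil$ and $\ell=4\lceil qk/4\rceil$. We construct a code of size $(q(q+1)^2-\ell)/4$. It uses the same four types of codeword as [1]. The new point is the choice of the set $L$ of words left uncovered.

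**Step 1: the uncovered words.** Choose $d_v\in\{k,k+1\}$ for $v\in X$ with $\sum_v d_v=\ell$. Put $\mu_v=3d_v-(q-1)$. Then $0\le\mu_v\le5$, and $\sum_v\mu_v=3\ell-q(q-1)$ is even.

There is a loopless multigraph $F$ on $X$ with degrees $\mu_v$. Since the sum is even, it suffices to check that no $\mu_v$ exceeds half the sum. If $3\nmid q-1$, this holds because every $\mu_v\ge1$. If $3\mid q-1$, then $k$ is even and $\ell-qk\in\{0,2\}$. In that case either all $\mu_v$ vanish, or two equal $3$ and the rest vanish.

Orient $F$ arbitrarily. For each arc $ab$, counted with multiplicity, choose two injective words of the form $abc$. We require that the ordered pairs $ac,bc$ arising from all these words are distinct, and that no letter is used more than $10$ times as a last letter.

A greedy choice works. There are at most $5q$ words to choose, and each letter is among the first two letters of at most $10$ of them. So at most $q/2+22$ values of $c$ are excluded at any step.

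Let $L_1$ be the set of the $2|F|$ chosen words, where $|F|$ is the number of arcs. Let $S_2\subseteq I_2$ be the set of the $4|F|$ pairs $ac,bc$. Each letter $v$ occurs in $S_2$ exactly $2\mu_v$ times in first position, and an even number of times, at most $20$, in second position. Also
$$|I_2\setminus S_2|=q(q-1)-2\bigl(3\ell-q(q-1)\bigr)=3\bigl(q(q-1)-2\ell\bigr).$$
By (D1) and Lemma 4 with $n=3$, there is $L_2\subseteq I_3$ whose balls partition $I_2\setminus S_2$. It is disjoint from $L_1$, since the ball of each word of $L_1$ meets $S_2$.

Put $L=L_1\cup L_2$. For $p\in I_2$, the number $[L:p]$ is $1$ plus twice the multiplicity of the arc $p$ in $F$. Summing over the pairs $p$ containing $v$ gives $2[L:v]=2(q-1)+2\mu_v$. Therefore $L$ is $12$-bounded, and
$$|L|=\ell,\qquad [L:v]=3d_v,\qquad [L:p]\text{ is odd for all }p\in I_2. \tag{2}$$

**Step 2: the codewords $abca$.** For each letter $a$ in turn, we choose a perfect matching $\mathcal M_a$ of $X\setminus\{a\}$. We require that no pair lies in more than three matchings. We also require that the sets $\{a,b,c\}$ with $\{b,c\}\in\mathcal M_a$ are distinct from each other and from the letter sets of words of $L$.

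When $a$ is treated, fix $b\ne a$. The first requirement excludes at most $q/3$ partners $c$ for $b$. The second excludes at most $12$ because of $L$, at most one because of $\mathcal M_b$, and at most three because $\{a,b\}\in\mathcal M_c$. So the graph of allowed pairs on $X\setminus\{a\}$ has minimum degree at least $(q-1)/2$. By Dirac's theorem it has a Hamilton cycle. Since $q-1$ is even, it has a perfect matching.

For each $a$ and each $\{b,c\}\in\mathcal M_a$, ordered arbitrarily, take the codeword $abca$. These $q(q-1)/2$ words have pairwise disjoint balls $\{abc,bca,aba,aca\}$, all avoiding $L$.

Let $S$ be the set of injective words in these balls. It is $10$-bounded. The words $abc$ and $bca$ together contain $bc$ twice and each of $ab,ba,ac,ca$ once. So a pair $uv\in I_2$ receives exactly two odd contributions, one from $\mathcal M_u$ and one from $\mathcal M_v$. Hence
$$|S|=q(q-1),\qquad[S:v]=3(q-1),\qquad[S:p]\text{ is even for all }p\in I_2. \tag{3}$$

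**Step 3: completion.** Let $G=I_3\setminus(L\cup S)$. We have $[I_3:v]=3(q-1)(q-2)$, and $[I_3:p]=3(q-2)$ is odd. By (2) and (3), every $[G:v]$ is divisible by $3$ and every $[G:p]$ is even. Moreover $|G|=q(q-1)(q-3)-\ell$ is divisible by $4$.

By (D2) and Lemma 4, $G$ is partitioned by the balls of $|G|/4$ injective words. Add the words of Step 2 and all $q^2$ words of the forms $aaaa$ and $aabb$. The result is a code of size
$$\frac{q(q-1)(q-3)-\ell}{4}+\frac{q(q-1)}2+q^2=\frac{q(q+1)^2-\ell}{4},$$
as required.

**Small cases.** We include these for completeness and claim no novelty for them. Take all words $aaaa$ and $aabb$. For $q=3$, add $0120$ and $1021$ to get $11$ codewords. For $q=5$, add

$$\begin{gathered}0230,\ 1301,\ 2102,\ 3213,\ 0410,\ 1421,\ 2432,\ 3403,\ 4024,\\ 4314,\ 0143,\ 1240,\ 2341,\ 3042,\ 0312,\ 4123,\ 1034\end{gathered}$$

to get $42$. In both cases the balls are disjoint by inspection. This proves Theorem 1. ∎

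**Proof of Corollary 2.** Take an optimal code and make the replacement of Section 2. It affects at most $q$ codewords. For a cell $Z$, let $\alpha(Z)$ be the sum of its excesses over all $v$, and let $\beta(Z)$ be the number of $p$ for which $Z$ is $p$-odd. By Theorem 1,
$$\sum_Z\alpha(Z)=3\ell=q(q-1)+O(q),\qquad\text{while}\qquad\sum_Z\beta(Z)\ge q(q-1).$$

Balls from the first four rows of the table have $\alpha=\beta=0$. Uncovered injective words and balls from the last two rows have $\alpha=\beta=3$. All other cells have $\alpha>\beta$; call them *exceptional*. It follows that there are $O(q)$ exceptional cells. It also follows that only $O(q)$ cells are $p$-odd for some $p$ that has more than one $p$-odd cell.

A ball from the last two rows contains exactly one of $aab,abb$ for some $ab\in I_2$, and it is $ab$-odd for any such pair. The other of these two words lies in an exceptional cell or in a second ball from the last two rows, which is then also $ab$-odd. So there are only $O(q)$ balls from these rows.

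Since $\sum_Z\beta(Z)\ge q(q-1)$, at least $q^2/3-O(q)$ words are uncovered. This remains true when the replacement is undone. ∎

## 5. The upper bound in Theorem 3

From now on $n\ge5$, $m=n-2$, $M=M_n$ and $c=c_n$.

A *one-repeat word* has one letter occurring twice and no other repetition. Its *gap* is the number of letters between the two copies. Let $R$ be the set of one-repeat words of length $n-1$. For $0\le j<m$, exactly $(m-j)|I_m|$ of them have gap $j$.

If $x$ is a one-repeat word of length $n$ with gap $j$, then $D(x)$ consists of

- $j$ words of $R$ with gap $j-1$;
- $m-j$ words of $R$ with gap $j$;
- one injective word if $j=0$, and two if $j\ge1$.

Suppose $x\in X^n$ has at most $n-2$ distinct letters. If it has exactly $n-2$, then one of them occurs only once, because $n\ge5$. In all cases $D(x)$ contains a word with at most $n-3$ distinct letters. Hence all but $O(q^{n-3})$ words of any code are injective or one-repeat.

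We use a fractional covering argument, as in [5]. Choose an odd $s\le m$ with $\binom{m+1}{s}=M$, and put
$$\lambda_j=\frac{(-1)^j}{m\binom{m-1}{j}}\quad(0\le j<s),\qquad\lambda_j=0\quad(j\ge s).$$
Give weight $1+\lambda_j>0$ to each word of $R$ with gap $j$, and weight $1$ to every other word of $X^{n-1}$.

The ball of an injective word has weight $n$. The ball of a one-repeat word of gap $0$ has weight $1+m(1+\lambda_0)=n$. For gap $j\ge1$ the weight is
$$n+j\lambda_{j-1}+(m-j)\lambda_j.$$
This equals $n$ for $j\ne s$. It exceeds $n$ for $j=s$, since $s$ is odd.

Using $\binom mj^{-1}=\frac{m+1}{m+2}\Bigl(\binom{m+1}{j}^{-1}+\binom{m+1}{j+1}^{-1}\Bigr)$ and telescoping, we get
$$\sum_j(m-j)\lambda_j=\sum_{j<s}\frac{(-1)^j}{\binom mj}=\frac{m+1}{m+2}\Bigl(1+\frac1M\Bigr)=c.$$
So the total weight is $q^{n-1}+c|I_m|$, and
$$nN(n,q)\le q^{n-1}+cq^{n-2}+O(q^{n-3}).\qquad∎$$

## 6. Repairing divisibility

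The next lemma shows that only parity matters at the precision of Theorem 3. Recall that $r=n-1$.

**Lemma 5.** Fix $\Delta$ and let $q$ be large. Let $S\subseteq I_r$ be $\Delta$-bounded, let $G=I_r\setminus S$, and let
$$B=\{w\in I_{r-1}:[G:w]\text{ is odd}\}.$$
Then $G$ contains disjoint balls of injective words that cover all but $O(|B|+q^{r-2})$ of its words.

*Proof.* Write $J\equiv J'$ if $J-J'$ is divisible. Take $\varepsilon$ from Lemma 4 and $K$ from (D3). Put $\eta=\min\{\varepsilon/2,\,1/(4r)\}$ and $\theta=\eta/(9rK)$. By Lemma 4, it suffices to find an $\eta q$-bounded set $L\subseteq G$ with $L\equiv G$ and $|L|=O(|B|+q^{r-2})$.

**Step 1: a representative with small support.** Fix a letter $v$. Let $\Gamma$ be the group of $J\in\mathbb Z^{I_r}$ such that $[J:w]$ is even for every $w\in I_{r-1}$ avoiding $v$. Put
$$J_0=\sum_{w\in B,\ v\notin w}vw,\qquad \hat e=e+\sum_{w\in D(e),\ v\notin w}vw\quad(e\in I_r).$$
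Then $G-J_0\in\Gamma$ and $\hat e\in\Gamma$. For $J\in\Gamma$, the vector
$$\sum_eJ(e)\hat e-J=\sum_{w\in I_{r-1},\ v\notin w}[J:w]\,vw$$
has even entries. So $\Gamma$ is generated by the vectors $\hat e$ and $2e$, each supported on at most $r+1$ words.

The divisible vectors form a subgroup $\Gamma_0\le\Gamma$. It is defined within $\Gamma$ by $O(q^{r-2})$ conditions: one for each $w\in I_{r-1}$ containing $v$, and one for each injective word of length at most $r-2$. By (D3) each condition defines a subgroup of bounded index. Hence $\log_2|\Gamma/\Gamma_0|=O(q^{r-2})$.

Any generating set of a finite group of order $g$ contains a generating subset of size at most $\log_2g$. So $G-J_0$ is congruent to an integer combination of $O(q^{r-2})$ of our generators. Therefore $G\equiv J_1$ for some $J_1$ supported on $O(|B|+q^{r-2})$ words.

**Step 2: a bounded representative.** For $e\in I_r$ and a letter $a\notin e$, put
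$$E(e,a)=D(ea)\setminus\{e\}=\{wa:w\in D(e)\}.$$
Since balls are divisible, $e\equiv-E(e,a)$.

Form $W\subseteq I_r$ by taking each word independently with probability $\theta/(2\,r!)$. By Chernoff's bound, $W$ is $\theta q$-bounded with probability $1-o(1)$. For fixed $e$ the sets $E(e,a)$ are disjoint, so the probability that none lies in $W$ is exponentially small in $q$. We may therefore fix a $\theta q$-bounded $W$ that contains some $E(e,a)$ for every $e$.

In $J_1$, replace each word $e$ by such a $-E(e,a)$. Then reduce all coefficients modulo $K$ into $\{0,-1,\dots,-(K-1)\}$. This gives $G\equiv-F$, where $F$ is a $K\theta q$-bounded multiset of size $O(|B|+q^{r-2})$.

**Step 3: a representative inside $G$.** We use a random greedy argument of the kind standard in [9]. Process the members $f$ of $F$ in a fixed order. For each, choose $a_f\notin f$ uniformly among the letters for which $E(f,a_f)$ avoids $S$ and all previously chosen sets. Stop if the union of the chosen sets ceases to be $\eta q$-bounded. Until then, at most $r+r(\Delta+\eta q)\le q/2$ letters are excluded at each step.

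Fix a set $T$ of $r-1$ letters. A chosen word $wa_f$ can contain $T$ in two ways.

- $T$ is the letter set of $w$. This accounts for at most $K\theta q$ words in total.
- $a_f\in T$ and $f$ contains $T\setminus\{a_f\}$. Each such step accounts for at most two words.

For each $a\in T$, at most $K\theta q^2$ members of $F$ contain $T\setminus\{a\}$. Each of them chooses $a$ with conditional probability at most $2/q$. So the number of steps of the second kind is stochastically dominated by a sum of independent Bernoulli variables with total mean at most $2rK\theta q$. By Chernoff's bound, it exceeds $4rK\theta q$ with probability exponentially small in $q$.

By a union bound, with positive probability every $T$ lies in at most $(1+8r)K\theta q\le\eta q$ chosen words. Then the process does not stop early. The union $L$ of the chosen sets is $\eta q$-bounded and satisfies $L\subseteq G$, $|L|=r|F|$ and $L\equiv-F\equiv G$. ∎

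## 7. The lower bound in Theorem 3

We first choose one-repeat codewords that cover almost all of $R$ and leave almost all parities even. We then apply Lemma 5. Hypergraph matchings were used for the first-order term in [4]; we need the following version.

Give the edges of a hypergraph nonnegative weights. The *load* of a vertex, or of a pair of vertices, is the total weight of the edges containing it.

**Theorem B (Kahn [10, Theorem 1.2]).** For all $k$ and $\zeta>0$ there is $\sigma>0$ such that the following holds. Suppose all edges have size at most $k$, all vertex loads are at most $1$, and all pair loads are less than $\sigma$. Then there is a matching whose size is at least $1-\zeta$ times the total weight.

**Densities.** For $0\le j\le m$ put
$$\rho_j=\frac1n\left(1+\frac{(-1)^j}{M}\binom{n-1}{j}\right).$$
By the definition of $M$, all $\rho_j\ge0$. Since $(n-1-j)\binom{n-1}j=(j+1)\binom{n-1}{j+1}$, we have
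$$(m+1-j)\rho_j+(j+1)\rho_{j+1}=1\qquad(0\le j<m). \tag{4}$$
In particular, all $\rho_j\le1$. Also $(m+1)\rho_0=c$ and $\rho_1=1-c<1/n$.

**Random labels.** For an injective word $w$ and a letter $a$ of $w$, let $w^a$ be $w$ with $a$ replaced by $aa$. The words of $R$ with gap $0$ are exactly the $w^a$ with $w\in I_m$. Independently for each $w\in I_m$, make the following two choices, which form the *label* of $w$.

First, with probability $m\rho_1<1$, colour one uniformly chosen word $w^a$ red. Colour all remaining words $w^a$ blue. Each $w^a$ is then blue with probability $c$. Let $\gamma(w)\in\{m-1,m\}$ be the number of blue ones.

Second, choose a random $b(w)\in\{0,1,2,3\}$ such that
$$\gamma(w)+b(w)\equiv(n-1)q\pmod2,\qquad\mathbb E\,b(w)=c. \tag{5}$$
To see that this is possible, take the solution of the congruence in $\{0,1\}$. Its mean is $m\rho_1$ or $1-m\rho_1$, and both are at most $1-\rho_1=c$. Then add $2$ with a suitable probability.

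**The hypergraph.** Its vertices are the words of $R\cup I_{n-1}$, together with $b(w)$ *parity tokens* and $n^2$ *spare tokens* for each $w\in I_m$. The parity tokens will control the set $B$ of Lemma 5. The spare tokens serve only to ensure boundedness.

For a one-repeat word $x$ of length $n$, let $x^\circ\in I_m$ be obtained by deleting both copies of the repeated letter. The edges are the following sets $D(x)\cup\{\tau\}$.

| gap of $x$ | condition on $x$ | $\tau$ | weight |
|---|---|---|---|
| $0$ | all $m$ words of $D(x)\cap R$ are blue | any parity token of $x^\circ$ | $\rho_0/(c^{m+1}q)$ |
| $1$ | the word of gap $0$ in $D(x)$ is red | any spare token of $x^\circ$ | $1/(n^2q)$ |
| $j\ge2$ | none | any spare token of $x^\circ$ | $\rho_j/(n^2q)$ |

The edges arising from a word $x$ of gap $j$ have expected total weight $\rho_j/q$. For $j\ge1$ this is immediate. For $j=0$, write $x=u^a$ with $u\in I_{m+1}$. The $m$ colours and the number $b(x^\circ)$ belong to the labels of the $m+1$ different words of $D(u)$, so they are independent.

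**Vertex loads.** Consider a word of $R$ or a parity token. If it is a word $w^a$ or a token of $w$, condition on the label of $w$.

This vertex involves $m$ letters. Each edge through it involves exactly one further letter $z$. The contribution of $z$ to the load is $O(1/q)$. It depends only on labels of words consisting of $z$ and $m-1$ of the original letters. So the contributions of the $q-m$ letters $z$ are independent.

Each contribution has mean $1/q$, as the following cases show.

- For a word of gap $j\ge1$, inserting $z$ gives $m+1-j$ words of gap $j$ and $j+1$ words of gap $j+1$. The mean is $1/q$ by (4).
- For a red word, only insertion between the equal letters is allowed. It contributes exactly $1/q$.
- For a blue word, only the other $m+1$ insertions can contribute. Each has conditional mean $\rho_0/(cq)$, and $(m+1)\rho_0=c$.
- For a parity token of $w$, there are $m+1$ places to insert $zz$ into $w$. Each has mean $\rho_0/(cq)$.

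By Hoeffding's inequality, a load differs from its mean by more than $q^{-1/3}$ with probability $\exp(-\Omega(q^{1/3}))$. The total numbers of blue words and of parity tokens are also sums of independent bounded variables. We may therefore fix labels such that all the loads just considered are $1+o(1)$ uniformly, there are $(mc+o(1))q^m$ blue words, and there are $(c+o(1))q^m$ parity tokens.

A spare token has load at most $\binom n2q/(n^2q)<1$. A word of $I_{n-1}$ determines the letter set of $x$, so its load is $O(1/q)$.

**Pair loads.** Assign to each token of $w$ the letter set of $w$. Every edge has the following property.

> $(*)$ The letter sets of the $m$ words of $D(x)\cap R$ and of the token are exactly the $m+1$ different $m$-subsets of the letter set of $x$.

So any two vertices of an edge determine the letter set of $x$. All pair loads are therefore $O(1/q)$.

**The matching.** Each edge contains exactly $m$ words of $R$, so the total weight is $(1+o(1))|R|/m$. Scale the weights by a factor $1-o(1)$ and apply Theorem B. We obtain a matching, and hence a code $C_1$ of one-repeat words, that covers all but $o(q^m)$ words of $R$.

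Blue words are covered only by codewords of gap $0$, each of which covers $m$ of them. Thus
$$C_1\text{ has }(c+o(1))q^m\text{ words of gap }0. \tag{6}$$
Each of these uses one parity token, so all but $o(q^m)$ parity tokens are used.

Let $S$ be the set of injective words covered by $C_1$. Only $O(1)$ vertices have a given $m$-set as their letter set, and each lies in at most one edge of the matching. By $(*)$, the set $S$ is $O(1)$-bounded.

**Parity.** Put $G=I_{n-1}\setminus S$. Let $U$ be the set of non-injective words of length $n-1$ not covered by $C_1$. Then $|U|=o(q^m)$. The set $X^{n-1}$ is partitioned into $G$, $U$ and the balls of $C_1$.

Let $w\in I_m$. A codeword of positive gap is proper, so $[D(x):w]$ is even by (1). For a codeword $x=u^a$ of gap $0$, two deletions give the same word $u$, so $[D(x):w]=2[x:w]-[u:w]$. By (1),
$$[G:w]\equiv(n-1)q+[U:w]+\#\{u^a\in C_1:w\in D(u)\}\pmod 2. \tag{7}$$

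A codeword $x=u^a$ is counted in the last term in exactly two situations. Either $a$ occurs in $w$ and $x$ covers the blue word $w^a$, or $w=x^\circ$ and $x$ uses a parity token of $w$.

For all but $o(q^m)$ words $w$, we have $[U:w]=0$, all words $w^a$ are covered, and all parity tokens of $w$ are used. For such $w$ the last term of (7) equals $\gamma(w)+b(w)$. By (5), $[G:w]$ is then even.

**Completion.** Since $m=r-1$, Lemma 5 gives a code $C_2\subseteq I_n$ whose balls lie in $G$ and cover all but $o(q^m)$ of its words. Hence $C=C_1\cup C_2$ is a code covering $q^{n-1}-o(q^m)$ words.

The balls of its codewords of gap $0$ have size $n-1$, and all its other balls have size $n$. By (6),
$$n|C|=q^{n-1}+(c+o(1))q^{n-2}.$$
Together with Section 5, this proves Theorem 3. ∎

## References

1. H. K. Kim, J. Y. Lee and D. Y. Oh, *Construction of optimal codes in deletion and insertion metric*, arXiv:1003.4057 (2010).
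2. V. I. Levenshtein, *On perfect codes in deletion and insertion metric*, Discrete Math. Appl. 2 (1992), 241–258.
3. G. Tenengolts, *Nonbinary codes, correcting single deletion or insertion*, IEEE Trans. Inform. Theory 30 (1984), 766–769.
4. X. Kong, I. Tamo and H. Wei, *Combinatorial alphabet-dependent bounds for insdel codes*, arXiv:2408.10961 (2024).
5. A. A. Kulkarni and N. Kiyavash, *Nonasymptotic upper bounds for deletion correcting codes*, IEEE Trans. Inform. Theory 59 (2013); arXiv:1211.3128.
6. J. Wang and L. Ji, *Existence of $T^*(3,4,v)$-codes*, J. Combin. Des. 13 (2005), 42–53.
7. Z. Li and S. K. Houghten, *Searching for optimal deletion correcting codes: new properties and extensions of Tenengolts codes*, Proc. IEEE Int. Conf. on Computer and Information Technology, 2012.
8. P. Keevash, *Coloured and directed designs*, in Building Bridges II, Bolyai Soc. Math. Stud. 28, Springer, 2019; arXiv:1807.05770.
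9. P. Keevash, *The existence of designs II*, arXiv:1802.05900 (2018).
10. J. Kahn, *A linear programming perspective on the Frankl–Rödl–Pippenger theorem*, Random Structures Algorithms 8 (1996), 149–157.
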